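\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Up}{\Upsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}

\title[Rates in the inviscid limit of the stochastic CGL equation]{Mixing and convergence rates in the inviscid limit of the one-dimensional stochastic Ginzburg--Landau equation}
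\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing cubic Ginzburg--Landau equation on an interval, with viscosity $\gamma\in[0,1]$, fixed linear damping and additive white-in-time noise. If the first two Fourier modes are forced, we prove mixing at the rate $e^{-c\sqrt t}$, uniformly in $\gamma$, and convergence to the damped stochastic Schr\"odinger equation at the rate $\exp(-c\sqrt{|\log\gamma|})$, uniformly in time. The earlier rates were negative powers of $t$ and of $\log|\log\gamma|$, and required many forced modes. If all modes are forced, with amplitudes that do not decay too fast, then mixing is exponential, also for $\gamma=0$, and the distance between the viscous and inviscid invariant measures is of exact order $\gamma$. For this last conclusion, a number of forced modes polynomial in $|\log\gamma|$ is enough.
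\end{abstract}

\maketitle

\section{Introduction}

For $\gamma\in[0,1]$ and $\alpha>0$, let $u^\gamma$ be the complex-valued solution of
\begin{equation}\label{eq:intro}
\d u^\gamma=(\gamma+\i)\partial_x^2u^\gamma\,\d t+\i|u^\gamma|^2u^\gamma\,\d t-\alpha u^\gamma\,\d t+Q\,\d W,\qquad x\in(0,1),
\end{equation}
with Dirichlet boundary conditions. The noise acts on the first $N$ sine modes, with amplitudes $\lambda_1,\lambda_2,\dots$, and $N=\infty$ is allowed. For $\gamma>0$ this is a complex Ginzburg--Landau (CGL) equation. For $\gamma=0$ it is the weakly damped focusing nonlinear Schr\"odinger (NLS) equation.

Nguyen \cite{Ng} proved that, when $N$ is finite and large enough, \eqref{eq:intro} mixes at every polynomial rate, uniformly for small $\gamma$. He deduced that the invariant measures, and the laws of the solutions uniformly in time, converge as $\gamma\to0$ with an error $O((\log|\log\gamma|)^{-q})$ for every $q$. We ask how large this error really is, and how much noise is needed.

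\subsection{Summary of main results}
The statements below are informal; the precise ones are Theorems \ref{thm:mix}, \ref{thm:inv} and \ref{thm:time}. We always assume $N\ge2$ and $\lambda_1,\lambda_2>0$, and $\alpha>0$ is arbitrary. We call the amplitudes \emph{non-degenerate} if $\lambda_k\ge c\exp(-k^{1/100})$ for all $k$, which allows any power law.

\begin{theorem}
For every $\gamma\in[0,1]$ there is a unique invariant measure $\nu^\gamma$ on $H^1$, and it attracts all solutions at the rate $e^{-c\sqrt t}$, uniformly in $\gamma$. If the amplitudes are non-degenerate and $N=\infty$, the rate is $e^{-ct}$.
\end{theorem}

\begin{theorem}
In the bounded Wasserstein distance $\W$ over $L^2$,
\[
c\gamma\le\W(\nu^\gamma,\nu^0)\le C\exp\big(-c\sqrt{|\log\gamma|}\big).
\]
For non-degenerate amplitudes, $\W(\nu^\gamma,\nu^0)\le C(\gamma+\exp(-N^{1/100}))$, with $C$ independent of $N$. The distance is then of exact order $\gamma$ whenever $|\log\gamma|^{100}\le N\le\infty$.
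\end{theorem}

\begin{theorem}
The same upper bounds hold for the distance between the laws of $u^\gamma(t)$ and $u^0(t)$, uniformly in $t\ge0$. The first holds for initial data in $H^1$ and the second for initial data in $H^2$.
\end{theorem}

These results cover the noise considered in \cite{Ng}. They leave one natural question open. For a \emph{fixed finite} $N$, we do not prove exponential mixing, and we do not close the gap between $\gamma$ and $\exp(-c\sqrt{|\log\gamma|})$ as $\gamma\to0$.

\subsection{Previous related literature}
For fixed $\gamma>0$, exponential mixing of CGL equations goes back to \cite{Ha,Od}, where the viscosity provides the contraction. Inviscid limits with a noise that vanishes with the viscosity are studied in \cite{KS,Zi}. For a fixed noise, the only long time rate we know of is that of \cite{Ng}.

For the weakly damped NLS equation with white noise, Debussche and Odasso \cite{DO} obtained polynomial mixing on an interval when sufficiently many modes are forced; see also \cite{GL}. Polynomial mixing is now known on the whole space, for large damping \cite{NS} and, on the line, for any damping \cite{NP}. Liu, Lu and Shi \cite{LLS} proved it for the defocusing equation on tori of dimension at most three, with a saturating noise of finite rank. Exponential rates have been obtained for \emph{bounded} noise \cite{CXZZ,CXZ}, and for the white-forced cubic wave equation \cite{LL}. Nersesyan and Pan \cite{NP} record exponential mixing for the white-forced weakly damped NLS equation as open, even on the torus. Theorem \ref{thm:mix} establishes it on the interval for non-degenerate noise, and goes beyond polynomial rates with only two forced modes.

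\subsection{Methodology of the proofs}
Let $\Phi$ be the Hamiltonian corrected by the cube of the mass, as in \cite{DO}. Our first observation is that $V=\Phi^{1/3}$ has exponential moments, uniformly in $\gamma$. The logarithm of the factor by which two solutions can separate is at most $C\int V^2\,\d t$. It therefore has tails of order at most $e^{-c\sqrt x}$, and this is the source of both square roots above. The second ingredient is a pathwise Foias--Prodi estimate, Lemma \ref{lem:FP}. Over a time step that is polynomially small in the energy, perturbations of polynomially high frequency contract. It rests on the non-resonance that also underlies the modified energy of \cite{DO}.

With two forced modes, we compensate the remaining directions by an anticipating shift of the noise. This step follows the scheme of \cite{LLS,LL}, which is related to \cite{KNS}: a dense Malliavin range and a finite-dimensional shift give a multiplier with negative mean logarithm. Density of the range comes from a covariation argument of the kind introduced in \cite{MP}. We give complete proofs, because we need uniformity in $\gamma$ and $N$. In place of the logarithmic cost of \cite{LLS}, we use a H\"older cost whose exponent $t^{-1/2}$ depends on the time horizon, together with a classical truncation for sums with stretched exponential tails \cite{Na}.

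With non-degenerate amplitudes, we use a generalized coupling in the sense of \cite{BKS}, but we let the number of controlled modes follow the running maximum of the energy. The difference of two solutions then decays exponentially, up to a polynomial factor, and $\int V^2\,\d t$ no longer appears. In both cases we conclude with a variant of the weak Harris theorem of \cite{HMS}, which allows the two solutions to have different viscosities. That a contraction of this kind yields stability with respect to parameters is a known principle \cite{HMS,HM}.

Section \ref{sec:results} states the results and Section \ref{sec:moment} contains the a priori estimates. Mixing is proved in Section \ref{sec:mix} and the inviscid limit in Section \ref{sec:inviscid}. The Harris lemma is proved in Appendix \ref{sec:harris}.

\section{Assumptions and main results}\label{sec:results}

\subsection{Functional settings and assumptions}
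We regard $H=L^2((0,1);\C)$ as a real Hilbert space, with $(u,v)=\Re\int_0^1u\bar v\,\d x$ and norm $\|\cdot\|$. Let $A=-\partial_x^2$ with Dirichlet conditions, let $e_k=\sqrt2\sin(k\pi x)$, and let $H^s$ be the scale of spaces with norms $\|A^{s/2}u\|$. By odd extension, $H^s$ is a subspace of the Sobolev space $H^s(\T)$ on $\T=\mathbb R/2\mathbb Z$, which carries the normalized measure. We write $\Pi_K$ for the projection onto the frequencies $e^{\i k\pi x}$, $|k|\le K$. For $u\in H^1$ we have $\|u\|_{L^\infty}^2\le\|u\|\|u\|_{H^1}$, and hence
\begin{equation}\label{eq:GN}
\|u\|_{L^4}^4\le\tfrac14\|u\|_{H^1}^2+\|u\|^6,\qquad \|u\|_{L^6}^6\le\|u\|^4\|u\|_{H^1}^2 .
\end{equation}
With $\cL_\gamma=(\gamma+\i)A+\alpha$, equation \eqref{eq:intro} reads
\begin{equation}\label{eq:main}
\d u+\cL_\gamma u\,\d t=\i|u|^2u\,\d t+Q\,\d W,\qquad u(0)=u_0\in H^1 .
\end{equation}
Here $W=\sum_ke_k(\beta_k^1+\i\beta_k^2)$, where the $\beta_k^j$ are independent Brownian motions with filtration $(\cF_t)$.

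\begin{assumption}\label{as:1}
The numbers $\lambda_k\ge0$ satisfy $\lambda_1,\lambda_2>0$ and $\sum_kk^8\lambda_k^2<\infty$. For some $N\in\{2,3,\dots,\infty\}$, $Q$ is the complex-linear operator with $Qe_k=\lambda_ke_k$ for $k\le N$ and $Qe_k=0$ for $k>N$.
\end{assumption}

This is assumed throughout. The next condition is used only where stated.

\begin{assumption}\label{as:2}
$\inf_{k\ge1}\lambda_k\exp(k^{1/100})>0$.
\end{assumption}

We put $\varepsilon_N=\exp(-N^{1/100})$ and $\varepsilon_\infty=0$. The exponents $8$ and $1/100$ are not optimized. In \cite{Ng}, $N$ is finite and $\lambda_1,\dots,\lambda_N>0$. Such a list can always be extended to a sequence satisfying both assumptions.

\emph{All constants may depend on $\alpha$ and on the sequence $(\lambda_k)$, but never on $\gamma$ or $N$.} The constants $c,C>0$ may change from line to line.

The path $w=QW$ is continuous in $H^4$. We solve \eqref{eq:main} path by path, through Duhamel's formula for $u-w$. The semigroup $e^{-t\cL_\gamma}$ contracts every $H^s$, and the cubic term is locally Lipschitz on $H^1$ and satisfies a tame estimate in $H^2$. The usual fixed point argument thus gives a unique maximal solution in $H^1$, which depends continuously on $u_0$ and remains in $H^2$ if $u_0\in H^2$. It is almost surely global by Lemma \ref{lem:lyap}. We write $P_t^\gamma\mu$ for the law of $u(t)$ when $u_0$ has law $\mu$. This semigroup is Feller on $H^1$.

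For a continuous cost $d\ge0$ on $H^1\times H^1$, let $\W_d(\mu,\mu')$ be the infimum of $\E\, d(X,X')$ over couplings of $\mu$ and $\mu'$. We use the metrics
\[
d_0(u,u')=1\wedge\|u-u'\|,\qquad d_1(u,u')=1\wedge\|u-u'\|_{H^1}.
\]
By the convexity of the optimal cost \cite[Theorem 4.8]{Vi}, every coupling $\pi$ of $\mu$ and $\mu'$ satisfies
\begin{equation}\label{eq:convex}
\W_d(P_t^\gamma\mu,P_t^{\gamma'}\mu')\le\int\W_d(P_t^\gamma\delta_u,P_t^{\gamma'}\delta_{u'})\,\pi(\d u,\d u').
\end{equation}
Finally, let
\[
\Phi(u)=1+\|u\|_{H^1}^2-\tfrac12\|u\|_{L^4}^4+\|u\|^6,\qquad V=\Phi^{1/3}.
\]
By \eqref{eq:GN}, $\Phi-1$ lies between $\frac12(\|u\|_{H^1}^2+\|u\|^6)$ and $\|u\|_{H^1}^2+\|u\|^6$. In particular,
\begin{equation}\label{eq:V}
V\ge1,\qquad\|u\|^2\le CV,\qquad\|u\|_{H^1}^2\le CV^3,\qquad\|u\|_{L^\infty}^2\le CV^2 .
\end{equation}

\subsection{Uniform mixing}

\begin{theorem}\label{thm:mix}
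For every $\gamma\in[0,1]$, equation \eqref{eq:main} has a unique invariant probability measure $\nu^\gamma$ on $H^1$, and
\[
\W_{d_1}(P_t^\gamma\delta_{u_0},\nu^\gamma)\le CV(u_0)\,e^{-c\sqrt t},\qquad u_0\in H^1,\ t\ge0 .
\]
If Assumption \ref{as:2} holds and $N=\infty$, then $e^{-c\sqrt t}$ can be replaced by $e^{-ct}$.
\end{theorem}

\subsection{Inviscid limit $\gamma\to0$}

\begin{theorem}\label{thm:inv}
For $\gamma\in(0,1)$,
\begin{equation}\label{eq:inv1}
c\gamma\le\W_{d_0}(\nu^\gamma,\nu^0)\le C\exp\big(-c\sqrt{|\log\gamma|}\big).
\end{equation}
If Assumption \ref{as:2} holds, then for all $\gamma,\gamma'\in[0,1]$,
\begin{equation}\label{eq:inv2}
\W_{d_0}(\nu^\gamma,\nu^{\gamma'})\le C\big(|\gamma-\gamma'|+\varepsilon_N\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:time}
Let $\gamma\in(0,1)$ and $\|u_0\|_{H^1}\le L$. Then
\begin{equation}\label{eq:time1}
\sup_{t\ge0}\W_{d_0}(P_t^\gamma\delta_{u_0},P_t^0\delta_{u_0})\le C_L\exp\big(-c\sqrt{|\log\gamma|}\big).
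\end{equation}
If Assumption \ref{as:2} holds and $\|u_0\|_{H^s}\le L$ for some $s\in[1,2]$, then
\begin{equation}\label{eq:time2}
\sup_{t\ge0}\W_{d_0}(P_t^\gamma\delta_{u_0},P_t^0\delta_{u_0})\le C_L\big(\gamma^{s/2}+\varepsilon_N\big).
\end{equation}
\end{theorem}

Letting $t\to\infty$ shows that the supremum is at least $c\gamma$. So \eqref{eq:time2} is sharp when $s=2$ and $N\ge|\log\gamma|^{100}$.

\begin{remark}
The results of \cite{Ng} are stated for the cost $d_0^\xi(u,u')=[d_0(u,u')(1+e^{\xi\|u\|^2}+e^{\xi\|u'\|^2})]^{1/2}$ with $\xi$ small. For the measures above, the Cauchy--Schwarz inequality, \eqref{eq:V} and Lemma \ref{lem:moments} give $\W_{d_0^\xi}\le C_L\W_{d_0}^{1/2}$. Hence the rate $\exp(-c\sqrt{|\log\gamma|})$ also holds for that cost, and for all observables that are Lipschitz with respect to it.
\end{remark}

\section{A priori moment estimates}\label{sec:moment}

We begin with the energy. Then we study the equation for the difference of two solutions, and use it to gain regularity.

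\begin{lemma}\label{lem:lyap}
The solution of \eqref{eq:main} is almost surely global. There is $\eta_0>0$ such that the nonnegative random variables
\[
Z_j=\sup_{0\le t\le1}\Big(V(u(j-1+t))-e^{-\alpha t/4}V(u(j-1))\Big),\qquad j\ge1,
\]
satisfy $\E[e^{\eta_0Z_j}\mid\cF_{j-1}]\le C$, uniformly in $u_0$.
\end{lemma}

\begin{proof}
By the Markov property we may take $j=1$. Suppose first that $u_0\in H^2$. The gradient $\nabla\Phi=2(Au-|u|^2u)+6\|u\|^4u$ is orthogonal to $\i(Au-|u|^2u)$. By \eqref{eq:GN},
\begin{equation}\label{eq:drift}
\begin{aligned}
(\nabla\Phi,u)&\ge\tfrac32\|u\|_{H^1}^2+4\|u\|^6\ge\tfrac32(\Phi-1),\\
(\nabla\Phi,Au)&\ge\|Au\|^2-\|u\|_{L^6}^6+6\|u\|^4\|u\|_{H^1}^2\ge0 .
\end{aligned}
\end{equation}
The It\^o correction for $\Phi$ is at most $C(1+\|u\|^4)\le C\Phi^{2/3}$. Also
\[
\|Q\nabla\Phi\|\le C\big(\|u\|+\|u\|_{L^6}^3+\|u\|^5\big)\le C\Phi^{5/6}.
\]
Since $x^{1/3}$ is concave, It\^o's formula gives, up to the maximal time of existence,
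\[
\d V\le\big(-\tfrac\alpha2V+C\big)\d t+\d M,\qquad\d\langle M\rangle\le CV\,\d t,
\]
for a local martingale $M$. Put $\widetilde M_t=\int_0^te^{\alpha s/4}\d M_s$. For $t\le1$ we obtain
\[
e^{\alpha t/4}V(u(t))\le V(u_0)+C+\widetilde M_t-\frac\alpha4\int_0^te^{\alpha s/4}V\,\d s\le V(u_0)+C+\widetilde M_t-c\langle\widetilde M\rangle_t .
\]
The exponential martingale inequality $\P(\sup_t(\widetilde M_t-c\langle\widetilde M\rangle_t)>x)\le e^{-2cx}$ yields the bound on $Z_1$ and excludes blow-up. For $u_0\in H^1$, the solutions starting from $\Pi_Ku_0$ converge to $u$ on compact subintervals of its interval of existence, and Fatou's lemma concludes.
\end{proof}

We measure the size of a path by
\[
|u|_T=1+\sup_{t\le T}\|u(t)\|_{H^1}+\sup_{\substack{0\le s<t\le T\\ t-s\le1}}\frac{\|u(t)-u(s)\|_{L^\infty}}{(t-s)^{1/12}} .
\]

\begin{lemma}\label{lem:moments}
There is $\eta\in(0,1)$ such that the following hold for all $t\ge0$ and all integers $T\ge1$.
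\begin{enumerate}
\item $V(u(t))\le e^{-\alpha t/4}V(u_0)+Y(t)$, where $0\le Y(t)\le C\max_{j\le\lceil t\rceil}Z_j$ and $\E e^{32\eta Y(t)}\le C$.
\item $\int_0^T\|u\|_{L^\infty}^2\,\d t\le C\big(V(u_0)^2+\sum_{j\le T}Z_j^2\big)$.
\item $|u|_T\le C(V(u_0)+\Xi_T)^3$, where $\Xi_T\ge0$ and $\E e^{32\eta\Xi_T}\le CT$. Moreover, $t\mapsto|u|_t$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterating the definition of $Z_j$ gives the first inequality in (1), with
\[
Y(t)=e^{\alpha/4}\sum_{j\le\lceil t\rceil}e^{-\alpha(\lceil t\rceil-j)/4}Z_j .
\]
The exponential moment follows from Lemma \ref{lem:lyap} by convexity. Part (2) follows from \eqref{eq:V} and Young's convolution inequality. For (3), the equation gives
\[
\|u(t)-u(s)\|_{H^{-1}}\le C(t-s)\sup_{[s,t]}\big(1+\|u\|_{H^1}\big)^3+\|w(t)-w(s)\|,
\]
and $\|f\|_{L^\infty}\le\|f\|_{H^{-1}}^{1/4}\|f\|_{H^1}^{3/4}$. We may thus take $\Xi_T=\max_{j\le T}(Z_j+[w]_j)$, where $[w]_j$ is the $\frac13$-H\"older seminorm of $w:[j-1,j]\to H$. This seminorm has Gaussian tails, uniformly in $N$. As $w$ is also $\frac25$-H\"older, $u$ is $\frac1{10}$-H\"older in $L^\infty$, which gives the continuity.
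\end{proof}

We fix this $\eta$ and write
\[
\Up(u,u')=V(u)+V(u'),\qquad\Theta(u,u')=V(u)^2+V(u')^2 .
\]
Along a pair of paths, $\Up_t$ and $\Theta_t$ denote the values at time $t$. By part (1) and the inequalities of Cauchy--Schwarz and Jensen, there is $C_1\ge1$ such that every coupling of two solutions, possibly with different viscosities, satisfies
\begin{equation}\label{eq:exp}
\E e^{s\Up_t}\le\exp\big(s(e^{-\alpha t/4}\Up_0+C_1)\big),\qquad0\le s\le8\eta .
\end{equation}

Given two paths $u,u'$, define the real-linear operator
\[
B(t)v=\i\big(|u|^2+|u'|^2\big)v+\i\,uu'\,\bar v .
\]
Then $\i|u|^2u-\i|u'|^2u'=B(u-u')$. Let $U(t,s)$ be the propagator on $L^2(\T)$ of $\dot v+\cL_\gamma v=Bv$. It preserves $H$. The first term of $B$ is skew-symmetric, so
\begin{equation}\label{eq:U}
\frac12\frac{\d}{\d t}\|v\|^2\le-\alpha\|v\|^2+\Big|\int uu'\bar v^2\,\d x\Big|,\qquad
\|U(t,s)\|\le\exp\int_s^t\|u\|_{L^\infty}\|u'\|_{L^\infty}\,\d r .
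\end{equation}
For $R\ge1$ and a large constant $C_*=C_*(\alpha)$, set
\[
\tau_R=(C_*R)^{-24},\qquad K_R=\big\lceil(C_*R)^{27}\big\rceil .
\]

\begin{lemma}\label{lem:FP}
Suppose $|u|_T,|u'|_T\le R$. If $C_*$ is large enough, then for times in $[0,T]$ we have $\|B\|\le3R^2$, $\|U(t,s)\|\le2$ when $t-s\le\tau_R$, and
\begin{equation}\label{eq:FP}
\big\|U(s+\tau_R,s)(I-\Pi_{K_R})\big\|\le e^{-3\alpha\tau_R/4}.
\end{equation}
Moreover, there is $C_0=C_0(\alpha)$ such that every solution of $\dot v+\cL_\gamma v=Bv+F$ satisfies
\begin{equation}\label{eq:FP2}
\|v(t)\|\le C_0\Big(e^{-\alpha t/2}\|v(0)\|+R^{51}\sup_{[0,t]}\|v\|_{H^{-1}(\T)}+\int_0^t\|F\|\,\d s\Big),\qquad t\le T .
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from the definition of $B$ and from \eqref{eq:U}. Write $\tau=\tau_R$, $K=K_R$, $b=uu'$ and $S(t)=e^{-(\gamma+\i)At}$, and shift time so that $s=0$. Let $\xi=\sum_{|k|>K}\xi_ke^{\i k\pi x}$ have norm one, and put $v(t)=e^{\alpha t}U(t,0)\xi$. On $[0,\tau]$ we have
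\[
\|v\|\le2,\qquad\|v(t)-S(t)\xi\|\le6R^2\tau,\qquad\|b(t)-b(0)\|_{L^\infty}\le2R^2\tau^{1/12}.
\]
The energy identity, in which the viscous term has a good sign, therefore gives
\[
\|v(\tau)\|^2\le1+2\Big|\int_0^\tau\!\!\int b(0)\,\overline{S(t)\xi}^{\,2}\,\d x\,\d t\Big|+\tau\big(16R^2\tau^{1/12}+36R^4\tau\big).
\]
Expand in Fourier series. The coefficients of $b(0)$ are at most $R^2$, and $|\int_0^\tau e^{-(\gamma-\i)\mu t}\d t|\le2/\mu$ for $\mu>0$. So the double integral is at most
\[
R^2\sum_{|k|,|l|>K}\frac{2|\xi_k||\xi_l|}{\pi^2(k^2+l^2)}\le\frac{R^2}{\pi^2}\Big(\sum_{|k|>K}\frac{|\xi_k|}{|k|}\Big)^2\le\frac{R^2}K .
\]
Hence $\|v(\tau)\|^2\le1+54C_*^{-2}\tau\le e^{\alpha\tau/2}$ for large $C_*$, which is \eqref{eq:FP}.

For \eqref{eq:FP2}, put $v_n=v(n\tau)$. Then
\[
\|v_{n+1}\|\le e^{-3\alpha\tau/4}\|v_n\|+2\|\Pi_Kv_n\|+2\int_{n\tau}^{(n+1)\tau}\|F\|\,\d s,
\]
and $\|\Pi_Kv_n\|\le CK\|v_n\|_{H^{-1}(\T)}$. We iterate, use $K/\tau\le CR^{51}$, and apply $\|U\|\le2$ on the last incomplete step.
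\end{proof}

The operator $B$ is bounded on $H^{-1}(\T)$ with norm at most $CR^2$. Thus \eqref{eq:FP2} and Gronwall's inequality imply
\begin{equation}\label{eq:compact}
\|U(T,0)\xi\|\le C_0e^{-\alpha T/2}\|\xi\|+C_{R,T}\|\xi\|_{H^{-1}},\qquad\xi\in H .
\end{equation}

The next lemma is a stochastic version, uniform in $\gamma$, of the asymptotic smoothing known for the deterministic damped NLS equation \cite{Go}.

\begin{lemma}\label{lem:reg}
For $p\ge1$, $K\ge1$ and $t\ge0$,
\begin{align}
\big(\E\|u(t)\|_{H^2}^p\big)^{1/p}&\le C\|u_0\|_{H^2}+C_pV(u_0)^{156},\label{eq:H2}\\
\E\|(I-\Pi_K)u(t)\|_{H^1}&\le C\big(e^{-ct}+K^{-1}\big)V(u_0)^{156}.\label{eq:tail}
\end{align}
\end{lemma}

\begin{proof}
For $0<\ell\le1$, let $\Delta_\ell f=f(\cdot+\ell)-f$ on $\T$. Fix an integer $T$ with $C_0e^{-\alpha T/2}\le1/4$, and let $R=|u|_T+\sup_{[0,T]}\|w\|_{H^4}$. Take $u'=u$ in $B$, and let $B^\ell$ be the same operator built from $u(\cdot+\ell)$. Since $\partial_x(\i|u|^2u)=Bu_x$, the function $y=\Delta_\ell(u-w)_x$ solves $\dot y+\cL_\gamma y=By+F$ with
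\[
F=(B-\cL_\gamma)\Delta_\ell w_x+(B^\ell-B)u_x(\cdot+\ell).
\]
We have $\|B^\ell-B\|\le6R\|\Delta_\ell u\|_{L^\infty}$ and $\|\Delta_\ell u\|_{L^\infty}^2\le C\ell R(\|y\|+\ell R)$. Hence
\[
\|F\|\le CR^3\big(\ell+\ell^{1/2}\|y\|^{1/2}\big),\qquad\|y\|_{H^{-1}(\T)}\le C\ell R .
\]
By \eqref{eq:FP2} and Young's inequality, we get first $\sup_{[0,T]}\|y\|\le C\|y(0)\|+CR^{52}\ell$, and then $\|y(T)\|\le\frac12\|y(0)\|+CR^{52}\ell$. The same two bounds hold with $\Delta_\ell u_x$ in place of $y$.

Repeat this on each interval $[jT,(j+1)T]$, with $w-w(jT)$ in place of $w$. By Lemma \ref{lem:moments} and the Markov property, the corresponding $R$ has $L^p(\Omega)$ norm at most $C_pV(u_0)^3$. Summing a geometric series gives
\[
\big(\E\|\Delta_\ell u_x(t)\|^p\big)^{1/p}\le Ce^{-ct}\|\Delta_\ell\partial_xu_0\|+C_p\,\ell\,V(u_0)^{156}.
\]
Dividing by $\ell$ and letting $\ell\to0$ proves \eqref{eq:H2}. By Parseval's identity, $\|(I-\Pi_K)f\|^2\le K\int_0^{1/K}\|\Delta_\ell f\|^2\,\d\ell$, and \eqref{eq:tail} follows.
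\end{proof}

\section{Uniform mixing of \eqref{eq:main}}\label{sec:mix}

\subsection{Proof of Theorem \ref{thm:mix}}
We state three auxiliary results, deduce the theorem from them, and prove them afterwards. Given $r_*\in(0,1]$, a continuous function $\Psi\ge\eta\Up$ on $H^1\times H^1$, and parameters $\rho\in(0,1]$ and $a\in(0,\eta/2]$, define
\begin{equation}\label{eq:D}
D(u,u')=\min\Big\{\Big(\frac{\|u-u'\|\,e^{\Psi(u,u')}}{r_*}\Big)^\rho,\ e^{a\rho\Up(u,u')}\Big\}.
\end{equation}
Note that $d_0\le D$. We call $(u,u')$ \emph{close} if the first expression attains the minimum. In that case $\|u-u'\|\le r_*$. The first result, proved in Appendix \ref{sec:harris}, shows that it is enough to contract close pairs.

\begin{lemma}\label{lem:harris}
Fix $r_*$, $\Psi$ and an integer $T$ with $e^{-\alpha T/4}\le\frac12$. There are $a\in(0,\eta/2]$, $m\in\mathbb N$ and $c_1\in(0,1)$, independent of $\rho,\gamma,\gamma'$ and $N$, with the following property. Suppose that measurable functions $f,f':H^1\to[0,\infty]$ satisfy
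\begin{equation}\label{eq:hyp}
\W_D(P_T^\gamma\delta_u,P_T^{\gamma'}\delta_{u'})\le(1-\tfrac\rho2)D(u,u')+f(u)+f'(u')
\end{equation}
for all close pairs. Then, for all probability measures $\mu,\mu'$ and all $n\ge0$,
\[
\W_D(P_{nmT}^\gamma\mu,P_{nmT}^{\gamma'}\mu')\le(1-c_1\rho)^n\W_D(\mu,\mu')+\frac{2m}{c_1\rho}\sup_{t\ge0}\Big(\int f\,\d P_t^\gamma\mu+\int f'\,\d P_t^{\gamma'}\mu'\Big).
\]
\end{lemma}

The next proposition needs only two forced modes.

\begin{proposition}\label{prop:two}
There are $\kappa\ge1$, $r_*,\rho_0\in(0,1]$ and an integer $T$ with $e^{-\alpha T/4}\le\frac12$ such that the following holds with $\Psi=\kappa\Theta$. For all $a\le\eta/2$, all $\rho\le\rho_0$ and all close pairs,
\[
\W_D(P_T^\gamma\delta_{u_0},P_T^\gamma\delta_{u_0'})\le(1-\rho)D(u_0,u_0')+Ce^{-c/\rho}e^{\eta\Up(u_0,u_0')}.
\]
\end{proposition}

Under Assumption \ref{as:2} we can take $\rho=1$. We write
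\[
r=\|u_0-u_0'\|,\qquad\Gamma=|\gamma-\gamma'|\,(1+\|u_0\|_{H^2}),
\]
with the convention that $\Gamma=0$ if $\gamma=\gamma'$.

\begin{proposition}\label{prop:nd}
Suppose Assumption \ref{as:2} holds, and take $\Psi=\eta\Up$ and $\rho=1$. For every integer $T\ge1$, $t\in[0,T]$, $r_*\le1$, $a\le\eta/2$ and $u_0,u_0'\in H^1$,
\[
\W_D(P_t^\gamma\delta_{u_0},P_t^{\gamma'}\delta_{u_0'})\le e^{\eta(e^{-\alpha t/4}+\frac12)\Up_0}\Big[CT^6e^{-\alpha t/2}\frac r{r_*}+C_T\Big(r+\varepsilon_N+\frac\Gamma{r_*}\Big)\Big].
\]
Here $\Up_0=\Up(u_0,u_0')$, the constants do not depend on $r_*$ or $a$, and $C$ does not depend on $T$.
\end{proposition}

\begin{corollary}\label{cor:nd}
Suppose Assumption \ref{as:2} holds and $\Up_0\le L$. Then for all $t\ge0$,
\begin{equation}\label{eq:master}
\W_{d_0}(P_t^\gamma\delta_{u_0},P_t^{\gamma'}\delta_{u_0'})\le C_L\big(e^{-ct}r+\Gamma+\varepsilon_N\big).
\end{equation}
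If $N=\infty$ and $\gamma=\gamma'$, the left side is at most $Ce^{-ct}e^{2\eta\Up_0}$ for all $u_0,u_0'\in H^1$.
\end{corollary}

\begin{proof}
In Proposition \ref{prop:nd}, choose $T$ with $e^{-\alpha T/4}\le\frac12$ and $CT^6e^{-\alpha T/2}\le\frac14$, and then $r_*\le1/(4C_T)$. For a close pair $(u,u')$ we get
\[
\W_D(P_T^\gamma\delta_u,P_T^{\gamma'}\delta_{u'})\le\tfrac12D(u,u')+C\big(\varepsilon_N+|\gamma-\gamma'|(1+\|u\|_{H^2})\big)e^{\eta\Up(u,u')}.
\]
By Young's inequality, \eqref{eq:hyp} holds with
\[
f'=C(\varepsilon_N+\Gamma)e^{4\eta V},\qquad f(u)=f'(u)+C|\gamma-\gamma'|\frac{(1+\|u\|_{H^2})^2}{1+\|u_0\|_{H^2}},
\]
where the last term is absent if $\gamma=\gamma'$. Write $t=s+nmT$ with $0\le s<mT$, and apply Lemma \ref{lem:harris} to $\mu=P_s^\gamma\delta_{u_0}$ and $\mu'=P_s^{\gamma'}\delta_{u_0'}$. By \eqref{eq:exp} and \eqref{eq:H2}, the supremum in that lemma is at most $C_L(\varepsilon_N+\Gamma)$. Proposition \ref{prop:nd}, with $mT$ in place of $T$, gives $\W_D(\mu,\mu')\le C_L(r+\Gamma+\varepsilon_N)$. This proves \eqref{eq:master}. In the last case $f=f'=0$, and $\W_D(\mu,\mu')\le Ce^{\eta\Up_0}$ by \eqref{eq:exp}.
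\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
By \eqref{eq:H2}, the laws $P_t^\gamma\delta_0$ are tight in $H^1$. The Krylov--Bogoliubov argument gives an invariant measure $\nu^\gamma$, and Lemma \ref{lem:moments} gives
\begin{equation}\label{eq:numom}
\int e^{8\eta V}\d\nu^\gamma\le C .
\end{equation}
By Proposition \ref{prop:two}, \eqref{eq:hyp} holds with $\gamma'=\gamma$ and $f=f'=Ce^{-c/\rho}e^{2\eta V}$. Write $t=s+nmT$ as above. Lemma \ref{lem:harris} and \eqref{eq:exp} yield
\[
\W_{d_0}(P_t^\gamma\delta_{u_0},P_t^\gamma\delta_{u_0'})\le C\big(e^{-c\rho t}+\rho^{-1}e^{-c/\rho}\big)e^{2\eta\Up_0}.
\]
With $\rho=\rho_0(1+t)^{-1/2}$, this is at most $C\omega(t)e^{2\eta\Up_0}$, where $\omega(t)=e^{-c\sqrt t}$. In the second case of the theorem, Corollary \ref{cor:nd} gives the same bound with $\omega(t)=e^{-ct}$.

To pass to $d_1$, note that
\[
d_1(u,u')\le\pi Kd_0(u,u')+\|(I-\Pi_K)u\|_{H^1}+\|(I-\Pi_K)u'\|_{H^1}.
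\]
We use \eqref{eq:tail} with $K=\lceil\omega(t)^{-1/2}\rceil$. After decreasing the constant $c$ in $\omega$, this gives
\[
\W_{d_1}(P_t^\gamma\delta_{u_0},P_t^\gamma\delta_{u_0'})\le C\omega(t)e^{2\eta\Up_0}.
\]
If $e^{-\alpha t/8}\Up_0\le1$, we apply this estimate on $[t/2,t]$, and \eqref{eq:convex} and \eqref{eq:exp} bound the distance by $C\omega(t/2)$. Otherwise the distance is at most $1\le e^{-\alpha t/8}\Up_0$. In both cases it is at most $C\omega(t)\Up_0$, after decreasing $c$ again. Integrating in $u_0'$ against $\nu^\gamma$ proves the stated rates. In particular $P_t^\gamma\delta_{u_0}\to\nu^\gamma$ for every $u_0$, which implies uniqueness.
\end{proof}

\subsection{Proof of the auxiliary results}
We start with two lemmas needed for Proposition \ref{prop:two}. Fix an integer $T\ge1$ and let $\cH=L^2(0,T;H)$. For a solution $u$, take $u'=u$ in $B$ and set
\[
J=U(T,0),\qquad\cA h=\int_0^TU(T,t)Qh(t)\,\d t,\qquad h\in\cH .
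\]

\begin{lemma}\label{lem:dense}
For every $\gamma$, $N$ and $u_0\in H^1$, the range of $\cA$ is almost surely dense in $H$.
\end{lemma}

\begin{proof}
Let $(t_j)$ be the $n$th dyadic partition of $[0,T]$, let $\Delta_j$ denote increments over $[t_j,t_{j+1}]$, and write $\beta=\beta_1^1$. Almost surely, the sums $\sum_j\|\Delta_jw\|^2$ and $\sum_j|\Delta_j\beta|^2$ are bounded in $n$, and $\sum_{t_j<t}\Delta_jw\,\Delta_j\beta\to\lambda_1te_1$ in $H$ for every dyadic $t$. Indeed, all these sums have variance $O(2^{-n})$. Fix such a sample. Approximation by step functions shows that, for \emph{every} continuous $\psi:[0,T]\to H$ and every dyadic $t$,
\begin{equation}\label{eq:cov}
\sum_{t_j<t}(\psi(t_j),\Delta_jw)\,\Delta_j\beta\longrightarrow\lambda_1\int_0^t(\psi,e_1)\,\d s .
\end{equation}

Let $\phi_T$ be orthogonal to the range of $\cA$, and put $\phi(t)=U(T,t)^*\phi_T$. Then $\phi\in C([0,T];H)$, $Q\phi\equiv0$, and
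\begin{equation}\label{eq:adj}
\frac{\d}{\d t}(\phi,f)=(\phi,\cL_\gamma f-Bf),\qquad f\in H^2 .
\end{equation}
So $\phi$ is Lipschitz in $H^{-2}$ and uniformly continuous in $H$. Likewise $z=u-w$ is Lipschitz in $H^{-1}$ and uniformly continuous in $H^1$. By interpolation, uniformly in $j$,
\[
\|\Delta_j\phi\|_{H^{-1}}+\|\Delta_jz\|=o(2^{-n/2}).
\]

Let $p$ be a polynomial in $\zeta$ and $\bar\zeta$, let $\partial p$ be its derivative in the direction of the real axis, and let $g\in H^1$. We claim that
\begin{equation}\label{eq:claim}
(\phi,p(u)g)\equiv0\quad\Longrightarrow\quad(\phi,\partial p(u)e_1g)\equiv0 .
\end{equation}
Indeed, $p(u)g$ is bounded in $H^1$ and $u$ is uniformly continuous in $L^\infty$. Taylor's formula gives
\[
0=\Delta_j(\phi,p(u)g)=(\psi(t_j),\Delta_jw)+o\big(2^{-n/2}+\|\Delta_jw\|\big),
\]
where the continuous function $\psi:[0,T]\to H$ is defined by $(\psi,f)=(\phi,Dp(u)[f]\,g)$. Multiply by $\Delta_j\beta$ and sum over $t_j<t$. The error terms vanish in the limit by the Cauchy--Schwarz inequality. Then \eqref{eq:cov} shows that $(\psi,e_1)\equiv0$, which is the claim.

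Suppose now that $\phi(t)\perp\C e_k$ for all $t$, and let $\mu\in\C$. By \eqref{eq:adj} with $f=\mu e_k$, we have $(\phi,p(u)e_k)\equiv0$ for $p(\zeta)=\i(2|\zeta|^2\mu+\zeta^2\bar\mu)$. Applying \eqref{eq:claim} twice gives $(\phi,\i(4\mu+2\bar\mu)e_1^2e_k)\equiv0$. Hence $\phi(t)\perp\C e_1^2e_k$. Finally,
\[
e_1^2e_k=e_k-\tfrac12(e_{k+2}+e_{k-2}),\qquad e_0=0,\quad e_{-1}=-e_1 .
\]
Since $\phi\perp\C e_1$ and $\phi\perp\C e_2$, induction gives $\phi\perp\C e_k$ for all $k$. Thus $\phi_T=0$.
\end{proof}

For any coupling $(u,u')$ of two solutions on $[0,T]$, put $Z=\sum_{j\le T}(Z_j+Z_j')$, where primes refer to $u'$. By H\"older's inequality, $\E e^{\eta_0Z/(2T)}\le C$. By \eqref{eq:U} and Lemma \ref{lem:moments}, there is $C_2\ge1$, independent of $T$, such that
\begin{equation}\label{eq:growth}
\|U(t,s)\|\le\exp\big(C_2(\Theta_0+Z^2)\big),\qquad0\le s\le t\le T .
\end{equation}

\begin{lemma}\label{lem:log}
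Let $C_3=2+\log(1+2C_0)$ and $\theta=e^{-\alpha T/2}$. For every $L$ there is $n_0=n_0(T,L)$ with the following property. For all $\gamma$ and $N$, and all $u_0,u_0'$ with $\Theta(u_0,u_0')\le L$ and $0<r=\|u_0-u_0'\|\le1/n_0$, there are a coupling $(u,u')$ of the two solutions and an event $E$ such that
\[
G=\one_E\log\max\big\{\theta,\ \|u(T)-u'(T)\|/r\big\}
\]
satisfies
\[
\P(E^c)\le n_0r,\qquad|G|\le n_0(1+Z^2),\qquad\E G\le-\tfrac12\alpha T+C_3 .
\]
\end{lemma}

\begin{proof}
Suppose that the property fails for each $n_0=n$, with data $\gamma_n,N_n,u_{0,n},u_{0,n}'$ at distance $r_n\le1/n$. Along a subsequence, $\gamma_n\to\gamma$ and $N_n\to N\le\infty$. We may also assume that $u_{0,n}\to u_0\in H^1$ in $H$, and that $\xi_n=(u_{0,n}'-u_{0,n})/r_n$ converges to some $\xi$, weakly in $H$ and hence strongly in $H^{-1}$. Let $u$, $J$ and $\cA$ correspond to $(\gamma,N,u_0)$.

\emph{Step 1: choice of a shift.} Let $(g_j)$ be an orthonormal basis of $\cH$, and let $\zeta_j=\int_0^T(g_j,\d W)$. Call an $\cH$-valued random variable \emph{simple} if it has the form $\sum_{j\le k}\chi_j(\zeta_1,\dots,\zeta_k)g_j$ with $\chi\in C_c^\infty(\mathbb R^k;\mathbb R^k)$. Simple variables are dense among the square integrable $\cH$-valued functionals of $W|_{[0,T]}$. Put
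\[
\mathcal G(h)=\log\max\{\theta,\|J\xi+\cA h\|\}.
\]
By \eqref{eq:growth}, $|\mathcal G(h)|\le C(1+Z^2)+\log(1+\|h\|_\cH)$, where $Z$ refers to the pair $(u,u)$.

By Lemma \ref{lem:dense}, there is a measurable $h_0$ with $\|J\xi+\cA h_0\|<\theta$ almost surely: take the first element of a countable dense subset of $\cH$ that works. Dominated convergence gives $\E\mathcal G(h_0\one_{\|h_0\|\le M})\to\log\theta$ as $M\to\infty$. Approximating this truncation in $L^2(\Omega;\cH)$, and using uniform integrability, we find a simple $h$ with
\begin{equation}\label{eq:h}
\E\mathcal G(h)\le\log\theta+1 .
\end{equation}
From now on $h$, and with it $k$ and $\chi$, is fixed.

\emph{Step 2: the coupling.} Write $W=\sum_{j\le k}\zeta_j\int_0^\cdot g_j\,\d s+W^\perp$, where $W^\perp$ is independent of $\zeta=(\zeta_1,\dots,\zeta_k)$. For large $n$, the map $x\mapsto x+r_n\chi(x)$ is a diffeomorphism of $\mathbb R^k$. By the change of variables formula, the law of $\zeta+r_n\chi(\zeta)$ is within $Cr_n$ of the standard Gaussian law in total variation. So, on an enlarged probability space, there is a standard Gaussian vector $\zeta^n$, independent of $W^\perp$, that equals $\zeta+r_n\chi(\zeta)$ on an event $E_n$ with $\P(E_n^c)\le Cr_n$.

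Let $W^n$ be the Wiener process built from $\zeta^n$ and $W^\perp$. Let $u_n$ and $u_n'$ be the solutions with parameters $(\gamma_n,N_n)$ and data $(u_{0,n},W)$ and $(u_{0,n}',W^n)$. On $E_n$ we have $W^n=W+r_n\int_0^\cdot h\,\d s$, and so
\begin{equation}\label{eq:diff}
\frac{u_n'(t)-u_n(t)}{r_n}=U_n(t,0)\xi_n+\int_0^tU_n(t,s)Q_nh(s)\,\d s .
\end{equation}
Here $U_n$ is the propagator for the pair $(u_n,u_n')$, and $Q_n$ is the noise operator for $N_n$. By \eqref{eq:growth}, the corresponding variable $G_n$ satisfies $|G_n|\le C(1+Z^2)$, where $Z$ now refers to $(u_n,u_n')$ and $C$ is independent of $n$. In particular, the $G_n$ are uniformly integrable.

\emph{Step 3: passage to the limit.} The sizes $|u_n|_T$ and $|u_n'|_T$ are bounded in probability. Also $e^{-t\cL_{\gamma_n}}\to e^{-t\cL_\gamma}$ strongly, uniformly on $[0,T]$, and $Q_nW\to QW$ in $C([0,T];H^2)$. Duhamel's formula and Gronwall's inequality show that $u_n\to u$ in $C([0,T];H)$ in probability. By \eqref{eq:diff}, the same holds for $u_n'$. By interpolation, both converge in $C([0,T];L^\infty)$. Hence $B_n\to B$ in operator norm, and a second use of Duhamel's formula gives
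\[
U_n(T,0)\xi+\int_0^TU_n(T,s)Q_nh\,\d s\longrightarrow J\xi+\cA h\quad\text{in probability}.
\]
By \eqref{eq:compact}, $\|U_n(T,0)(\xi_n-\xi)\|\le2C_0\theta+o(1)$ in probability. With \eqref{eq:h}, we conclude that
\[
\limsup_n\E G_n\le\E\mathcal G(h)+\log(1+2C_0)\le\log\theta+C_3-1 .
\]
All three required properties therefore hold for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Assume $e^{-\alpha T/4}\le\frac12$. By Lemma \ref{lem:moments}, every coupling satisfies
\[
\Theta_T\le\tfrac12\Theta_0+\widehat Y,\qquad\widehat Y=2Y(T)^2+2Y'(T)^2\le CZ^2,\qquad\E\widehat Y\le C_4,
\]
with $C_4$ independent of $T$. Take $\kappa=4C_2$, and fix $T$ so large that also $-\frac12\alpha T+C_3+\kappa C_4\le-3$. Let $(u_0,u_0')$ be close, with $r>0$; the case $r=0$ is trivial. Write $D_t=D(u(t),u'(t))$. We construct a coupling and random variables $X$ and $\widetilde Z\ge0$ such that
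\begin{equation}\label{eq:X}
D_T\le e^{\rho X}D_0,\qquad\E X\le-2,\qquad|X|\le C_5(1+\widetilde Z^2),\qquad\E e^{2b\widetilde Z}\le C,
\end{equation}
where $b,C_5>0$ do not depend on $\rho$, $a$ or the pair.

\emph{Case 1: $\Theta_0>L$.} Use the same noise for both solutions. By \eqref{eq:growth},
\[
\|u(T)-u'(T)\|e^{\kappa\Theta_T}\le re^{\kappa\Theta_0}\exp\big(-C_2\Theta_0+C_2Z^2+\kappa\widehat Y\big).
\]
We take $X=-C_2L+C_2Z^2+\kappa\widehat Y$ and $\widetilde Z=Z$, and we fix $L$ so large that $\E X\le-2$.

\emph{Case 2: $\Theta_0\le L$.} Take $r_*\le1/n_0(T,L)$ and use the coupling of Lemma \ref{lem:log}. On $E$ we have $D_T\le e^{\rho(G+\kappa\widehat Y)}D_0$. On $E^c$ we use $D_T\le e^{\rho\Up_T}$ and $D_0\ge r^\rho$. So we take
\[
X=G+\kappa\widehat Y+\one_{E^c}\big(\Up_T+|\log r|\big),\qquad\widetilde Z=Z+\one_{E^c}|\log r| .
\]
Since $\P(E^c)\le n_0r$, the variable $\widetilde Z$ has a bounded exponential moment. Also $\E X\le-3+C\sqrt r\,(1+|\log r|)$, which is at most $-2$ if $r_*$ is small. This proves \eqref{eq:X}.

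Let $\Omega_\rho=\{C_5\rho\widetilde Z\le b\}$. Then $\P(\Omega_\rho^c)\le Ce^{-c/\rho}$, and $\rho|X|\le C_5+b\widetilde Z$ on $\Omega_\rho$. From $e^x\le1+x+x^2e^{|x|}$ we get, for $\rho\le\rho_0$ with $\rho_0$ small,
\[
\E[e^{\rho X};\Omega_\rho]\le1+\rho\,\E X+\rho\,\E[|X|;\Omega_\rho^c]+C\rho^2\le1-\rho .
\]
On the complement we use $D_T\le e^{\eta\Up_T}$. The Cauchy--Schwarz inequality and \eqref{eq:exp} give $\E[D_T;\Omega_\rho^c]\le Ce^{-c/\rho}e^{\eta\Up_0}$. Adding the two contributions finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nd}]
We may assume $\Gamma<\infty$. Let $u$ solve \eqref{eq:main} from $u_0$ with viscosity $\gamma$. Let $\tilde u$ solve it from $u_0'$ with viscosity $\gamma'$ and with $W$ replaced by $W+\int_0^\cdot h\,\d s$, for an adapted control $h$ with $\|h\|_\cH\le1$. With $B$ built from $(u,\tilde u)$, the difference $v=u-\tilde u$ solves
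\[
\dot v+\cL_{\gamma'}v=Bv-Qh+F,\qquad F=-(\gamma-\gamma')Au .
\]
Put $\cE_t=\exp(-\int_0^t(h,\d W)-\frac12\int_0^t\|h\|^2\d s)$ and $\cE=\cE_T$. Then $\E\cE^p\le C_p$ for every real $p$. By Girsanov's theorem, $\tilde u$ is a solution of \eqref{eq:main} under the equivalent measure $\cE\,\P$. In particular, $R(t)=\max\{|u|_t,|\tilde u|_t\}$ is finite, adapted and continuous on $[0,T]$.

\emph{Step 1: the control.} Set $t_0=0$. Given $t_n<T$, let $R_n=2R(t_n)$, $\tau_n=\tau_{R_n}$, $K_n=K_{R_n}$ and $v_n=v(t_n)$. Define $h$, with values in $\Pi_{K_n}H$, by
\[
Qh(t)=\tau_n^{-1}e^{-(t-t_n)\cL_{\gamma'}}\Pi_{K_n}v_n,\qquad t_n\le t<t_{n+1},
\]
where
\[
t_{n+1}=\min\big\{T,\ t_n+\tau_n,\ \inf\{t>t_n:R(t)\ge R_n\}\big\}.
\]
We switch the control off for good at the first time $\sigma$ at which either $\int_0^\sigma\|h\|^2\d s=1$, or a step with $K_n>N$ would begin. If neither occurs, $\sigma=T$. At every stage, and in the limit $n\to\infty$, the control is adapted and $\|h\|_\cH\le1$. Hence $R(T)<\infty$. The numbers $\tau_n$ are thus bounded below and $R$ doubles finitely often, so there are finitely many steps.

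\emph{Step 2: a pathwise bound.} During step $n$, and before $\sigma$, the function
\[
y(t)=\big(1-(t-t_n)/\tau_n\big)e^{-(t-t_n)\cL_{\gamma'}}\Pi_{K_n}v_n
\]
solves $\dot y+\cL_{\gamma'}y=-Qh$. Therefore
\[
v(t)=y(t)+U(t,t_n)(I-\Pi_{K_n})v_n+\int_{t_n}^tU(t,s)(By+F)\,\d s .
\]
Lemma \ref{lem:FP} applies with $R_n$. If the step has full length $\tau_n$, then $y$ vanishes at its end, and
\begin{align*}
\|v_{n+1}\|-2\int_{t_n}^{t_{n+1}}\|F\|\,\d s&\le e^{-3\alpha\tau_n/4}\|(I-\Pi_{K_n})v_n\|+6R_n^2\tau_n\|\Pi_{K_n}v_n\|\\
&\le\big(e^{-3\alpha\tau_n/2}+36R_n^4\tau_n^2\big)^{1/2}\|v_n\|\le e^{-\alpha\tau_n/2}\|v_n\|,
\end{align*}
provided $C_*$ was chosen large enough. At any time during a step, the same formula gives
\[
\|v(t)\|\le4e^{-\alpha(t-t_n)/2}\|v_n\|+2\int_{t_n}^t\|F\|\,\d s .
\]
At most $\log_2R(T)$ steps are cut short by a doubling of $R$. With $I_F=\int_0^T\|F\|\,\d s$, we obtain
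\begin{equation}\label{eq:path}
\|v(t)\|\le8R(T)^2\big(e^{-\alpha t/2}r+I_F\big),\qquad t\le\sigma .
\end{equation}

\emph{Step 3: moments.} Lemma \ref{lem:moments} holds for $\tilde u$ under $\cE\,\P$. Since $\E\widetilde X\le(\E\cE^{-1})^{1/2}(\E\cE\widetilde X^2)^{1/2}$ for $\widetilde X\ge0$, it also holds under $\P$, with $16\eta$ in place of $32\eta$. Hence
\[
R(T)\le C\Lambda^3,\qquad\Lambda=\Up_0+\Xi_T+\widetilde\Xi_T,\qquad\E e^{8\eta(\Lambda-\Up_0)}\le CT .
\]
Write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $\Up_t=\Up(u(t),\tilde u(t))$. Using also \eqref{eq:H2}, we get
\begin{equation}\label{eq:mom}
\|e^{\eta\Up_t}\|_2\le Ce^{\eta e^{-\alpha t/4}\Up_0},\qquad\|R(T)^2\|_4\le CT^6e^{\eta\Up_0/4},\qquad\|I_F\|_8\le C_T\Gamma e^{\eta\Up_0/4}.
\end{equation}
We have $K_n\le C\Lambda^{81}$ and $\tau_n^{-1}\le C\Lambda^{72}$. Assumption \ref{as:2} and \eqref{eq:path} then give
\[
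\|h\|_\cH\le C_T\exp(C\Lambda^{81/100})(r+I_F)\le C_Te^{\eta\Lambda/4}(r+I_F).
\]
Consequently $\big\|\|h\|_\cH\big\|_4\le C_Te^{\eta\Up_0/2}(r+\Gamma)$. By It\^o's isometry and Doob's inequality,
\[
\|\cE-1\|_2^2=\E\int_0^T\cE_s^2\|h\|^2\,\d s\le C\big\|\|h\|_\cH\big\|_4^2 .
\]
If $\sigma<T$, then $\|h\|_\cH=1$ or $C\Lambda^{81}>N$. Markov's inequality and the bound $\exp(-cN^{1/81})\le C\varepsilon_N$ now yield
\begin{equation}\label{eq:fail}
\|\cE-1\|_2+\P(\sigma<T)^{1/2}\le C_Te^{\eta\Up_0/2}(r+\Gamma+\varepsilon_N).
\end{equation}

\emph{Step 4: the coupling.} Let $q=\E(1-\cE)^+=\E(\cE-1)^+$. The measure
\[
\E\big[(1\wedge\cE)\,\delta_{(u(t),\tilde u(t))}\big]+q^{-1}\,\E\big[(1-\cE)^+\delta_{u(t)}\big]\otimes\E\big[(\cE-1)^+\delta_{\tilde u(t)}\big],
\]
with the second term omitted if $q=0$, is a coupling of $P_t^\gamma\delta_{u_0}$ and $P_t^{\gamma'}\delta_{u_0'}$. Since $D(x,x')\le\frac12(e^{\eta V(x)}+e^{\eta V(x')})$, its cost is at most
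\[
r_*^{-1}\E\big[\|v(t)\|e^{\eta\Up_t};\sigma=T\big]+\E\big[(\one_{\sigma<T}+|\cE-1|)e^{\eta\Up_t}\big].
\]
H\"older's inequality and \eqref{eq:path}--\eqref{eq:fail} complete the proof.
\end{proof}

\section{Inviscid limit as $\gamma\to0$}\label{sec:inviscid}

\subsection{Proof of Theorem \ref{thm:time}}
For \eqref{eq:time1} we balance a finite time estimate against the mixing rate, as in \cite{Ng}. The finite time estimate is the following.

\begin{proposition}\label{prop:finite}
If $\|u_0\|_{H^1}\le L$, then for every integer $n\ge1$,
\[
\sup_{t\le n}\W_{d_0}(P_t^\gamma\delta_{u_0},P_t^0\delta_{u_0})\le C_L\sqrt\gamma\,e^{C_6n}+Ce^{-c\sqrt n}.
\]
\end{proposition}

Take $n=\lceil|\log\gamma|/(4C_6)\rceil$. The proposition gives \eqref{eq:time1} for $t\le n$. For $t>n$ and either viscosity $\gamma'\in\{0,\gamma\}$, Theorem \ref{thm:mix} shows that $P_t^{\gamma'}\delta_{u_0}$ and $P_n^{\gamma'}\delta_{u_0}$ are within $C_Le^{-c\sqrt n}$ of each other. The triangle inequality then gives \eqref{eq:time1} for all $t$.

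For \eqref{eq:time2}, let $K=\lceil\gamma^{-1/2}\rceil$ and $\hat u_0=\Pi_Ku_0$. Then
\[
\|u_0-\hat u_0\|\le C_L\gamma^{s/2},\qquad\gamma(1+\|\hat u_0\|_{H^2})\le C_L\gamma^{s/2}.
\]
By \eqref{eq:master}, both $P_t^\gamma\delta_{u_0}$ and $P_t^0\delta_{u_0}$ are within $C_L(\gamma^{s/2}+\varepsilon_N)$ of $P_t^\gamma\delta_{\hat u_0}$. This proves the theorem. \qed

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Let $u$ and $u'$ have viscosities $\gamma$ and $0$, and the same data and noise. The difference $v=u-u'$ lies in $C([0,n];H^1)\cap C^1([0,n];H^{-1})$. Since $-(u_x,v_x)\le\frac14\|u'\|_{H^1}^2$,
\[
\frac12\frac{\d}{\d t}\|v\|^2\le\|u\|_{L^\infty}\|u'\|_{L^\infty}\|v\|^2+\frac\gamma4\|u'\|_{H^1}^2 .
\]
Gronwall's inequality, \eqref{eq:V} and Lemma \ref{lem:moments} give
\[
\sup_{t\le n}\|v(t)\|^2\le C_L\,\gamma\,n\exp\Big(C\sum_{j\le n}(Z_j^2+Z_j'^2)\Big).
\]
It remains to show that $\P(\sum_{j\le n}Z_j^2>C'n)\le Ce^{-c\sqrt n}$ for some constant $C'$; the same bound then holds for the $Z_j'$. By Lemma \ref{lem:lyap}, $\P(\max_{j\le n}Z_j>\sqrt n)\le Cne^{-\eta_0\sqrt n}$. For $\widehat Z_j=Z_j\wedge\sqrt n$, the inequality $e^x\le1+xe^x$ gives
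\[
\E\Big[\exp\Big(\frac{\eta_0\widehat Z_j^2}{2\sqrt n}\Big)\Big|\cF_{j-1}\Big]\le1+\frac{\eta_0}{2\sqrt n}\E\big[Z_j^2e^{\eta_0Z_j/2}\big|\cF_{j-1}\big]\le e^{C/\sqrt n}.
\]
Hence $\P(\sum_{j\le n}\widehat Z_j^2>C'n)\le\exp((C-\eta_0C'/2)\sqrt n)$, which is at most $e^{-\sqrt n}$ for large $C'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inv}}
The upper bounds follow from \eqref{eq:time1} and \eqref{eq:master} by taking zero initial data and letting $t\to\infty$.

For the lower bound, let $\Sigma=\sum_{k\le N}\lambda_k^2\ge\lambda_1^2$ and
\[
g(u)=e^{-\|u\|^2}\big(\Sigma-\alpha\|u\|^2-\|Qu\|^2\big).
\]
Apply It\^o's formula to $e^{-\|u\|^2}$ along a stationary solution and take expectations, which is legitimate by \eqref{eq:numom}. For every $\gamma\in[0,1]$ we obtain
\begin{equation}\label{eq:balance}
\int g\,\d\nu^\gamma=\gamma\,m_\gamma,\qquad m_\gamma=\int e^{-\|u\|^2}\|u\|_{H^1}^2\,\nu^\gamma(\d u).
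\end{equation}
In particular, $\int g\,\d\nu^0=0$. The function $g$ is bounded and Lipschitz on $H$, uniformly in $N$. It follows that $\gamma\,m_\gamma\le C\W_{d_0}(\nu^\gamma,\nu^0)$.

Rearranging \eqref{eq:balance} and using $\|u\|\le\|u\|_{H^1}$ gives $\Sigma\int e^{-\|u\|^2}\d\nu^\gamma\le Cm_\gamma$. By Jensen's inequality and \eqref{eq:numom}, the left side is at least $\lambda_1^2\exp(-\int\|u\|^2\d\nu^\gamma)\ge c$. Thus $m_\gamma\ge c$, and the proof is complete. \qed

\appendix
\section{Irreducibility and the weak Harris lemma}\label{sec:harris}

\begin{lemma}\label{lem:irr}
Given $L,\delta>0$, there is $t_*$ such that, for every $t\ge t_*$, the following holds on an event of positive probability that does not depend on $u_0$, $\gamma$ or $N$: if $V(u_0)\le L$, then $\|u(t)\|_{H^1}\le\delta$.
\end{lemma}

\begin{proof}
Let $\hat u$ be the solution with $w=0$. By \eqref{eq:drift}, $\Phi(\hat u(t))-1\le e^{-3\alpha t/2}L^3$. So $\hat u$ is bounded in $H^1$, and $\|\hat u(t)\|_{H^1}\le\delta/2$ for $t\ge t_*$. As long as $\|u-\hat u\|_{H^1}\le1$, Duhamel's formula and Gronwall's inequality give
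\[
\sup_{[0,t]}\|u-\hat u\|_{H^1}\le C_{L,t}\sup_{[0,t]}\|w\|_{H^3}.
\]
It therefore suffices that the last supremum be small. This supremum is largest for $N=\infty$. In that case it is small with positive probability, because a centered Gaussian measure on a separable Banach space charges every ball around the origin.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:harris}]
Write $\mathcal D_t(u,u')=\W_D(P_t^\gamma\delta_u,P_t^{\gamma'}\delta_{u'})$. Since $\Psi$ is bounded near the origin, Lemma \ref{lem:irr} gives $m\in\mathbb N$ and $p>0$ with the following property. If $\Up(u,u')\le2C_1+2$ and both solutions use the same noise, then with probability at least $p$ the first expression in \eqref{eq:D} is at most $e^{-\rho}$ at time $mT$. We show that, for small $a$, all pairs satisfy
\begin{equation}\label{eq:block}
\mathcal D_{mT}(u,u')\le(1-c_1\rho)D(u,u')+2\sum_{j<m}\Big(\int f\,\d P_{jT}^\gamma\delta_u+\int f'\,\d P_{jT}^{\gamma'}\delta_{u'}\Big).
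\end{equation}
The lemma then follows by iteration, using \eqref{eq:convex}.

Suppose first that $(u,u')$ is not close, so that $D=e^{a\rho\Up}$. By \eqref{eq:exp}, every coupling satisfies
\begin{equation}\label{eq:far}
\E e^{a\rho\Up_t}\le e^{a\rho(C_1-\Up/2)}D(u,u'),\qquad t\ge T .
\end{equation}
If $\Up>2C_1+2$, this gives $\mathcal D_{mT}\le e^{-a\rho}D$. Otherwise $D(u,u')\le e^{2C_1+2}$. On the event of probability $p$ above, the cost at time $mT$ is at most $e^{-\rho}\le e^{a\rho\Up_{mT}}-\rho/2$. Hence
\[
\mathcal D_{mT}\le\big(e^{a\rho C_1}-\tfrac12p\rho\,e^{-2C_1-2}\big)D .
\]
For small $a$, both bounds imply \eqref{eq:block}.

By \eqref{eq:hyp} and \eqref{eq:far}, \emph{every} pair satisfies $\mathcal D_T\le e^{a\rho C_1}D+f(u)+f'(u')$. For a close pair, we apply \eqref{eq:hyp} once and then this last bound $m-1$ times, using \eqref{eq:convex}. If $a\le1/(4mC_1)$, the coefficient of $D$ is at most $e^{\rho/4}(1-\rho/2)\le e^{-\rho/4}$, and each error term is multiplied by at most $e^{1/4}\le2$. This proves \eqref{eq:block}.
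\end{proof}

\end{document}
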